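\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\St}{\mathrm{St}}
\begin{document}

\title{The weight of short periodic orbits in chaotic eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vergini argued from a statistical model that scars of short periodic orbits
carry a finite part of a generic chaotic eigenfunction when $\hbar$ goes to
zero. We study this part for quantized Anosov maps of the torus, with no
statistical hypothesis. If periods up to $K|\ln\hbar|$ are admitted, and $K$
exceeds the inverse of the smallest expansion rate, the sum of scarred
intensities tends to one for every eigenfunction. In a Hilbert space of
dimension $D$, any prescribed accuracy is then reached with
$O(D(\ln\ln D)^2/(\ln D)^2)$ scar functions, and the power of $\ln D$ is
optimal. For almost all eigenfunctions of a two-dimensional map, the sum jumps
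from zero to one at $K=1/h_{KS}$. The period needed is therefore fixed by the
metric entropy $h_{KS}$ and not by the topological one.
\end{abstract}

\maketitle

In the picture of Berry and Voros \cite{BV}, a chaotic eigenfunction is a
random superposition of waves on the energy shell. Heller's scars \cite{He}
show that unstable periodic orbits ({\bf POs}) also leave a mark on it. Vergini
and Carlo turned this observation into a method, in which eigenfunctions are
expanded in {\it scar functions} attached to short {\bf POs} \cite{VC}.

Vergini then asked how much of an eigenfunction is due to scars in the
semiclassical limit ({\bf SL}) \cite{Ve}. He admitted periods up to
$T_0=h_T^{-1}\ln(T_Hh_T)$, with $T_H$ the Heisenberg time and $h_T$ the
topological entropy. He called an intensity scarred if it exceeds the largest
one expected from random waves, which for a map with $D$ states is $2\ln D/D$.
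Treating the scar functions as a basis, with independent Porter-Thomas
intensities, he found that the scarred intensities add up to a number strictly
between zero and one; it is $33\%$ in his example.

Later numerical work supports the use of scar functions \cite{ES,Re,Mo}. It
finds that an eigenfunction needs a number of them of the order of the ratio of
the Heisenberg and Ehrenfest times \cite{Re}, that is, $D/\ln D$. This agrees
with the logarithmic gain in intensity given by test states extended along the
invariant manifolds \cite{KH}. The rigorous results known to us concern another
question, the mass that a state can put on a fixed classical set. They include
half-scarred eigenfunctions of cat maps \cite{FND}, scarred quasimodes of
logarithmic width \cite{EN}, and the restrictions on semiclassical measures
reviewed in ref.~\cite{No}.

Here we prove a zero-one law for the scarred part of the exact eigenfunctions
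of Anosov maps. We also gain a second logarithm, both in the intensities and in
the number of scar functions. The gain comes from the orbits along which the
amplitudes of the state add up in phase. The main work is to show that such
orbits always exist.

Let $F$ be an Anosov map of the torus $\mathbb R^{2d}/\mathbb Z^{2d}$ which is
a finite product of integer symplectic matrices and kicks
$(q,p)\mapsto(q,p-\nabla V(q))$. The potentials are smooth and periodic, and
need not be small. Let $U$ be the corresponding product of quantum cat maps and
operators $e^{-iV/\hbar}$. It acts on a space of dimension $D=N^d$, with
$\hbar=1/2\pi N$ \cite{BD}. We write $L=|\ln\hbar|$ and take $\hbar$ small.
The letters $C,c$ denote positive constants independent of $\hbar$ and of the
state. Let $\lambda_-\le\lambda_+$ be the smallest and largest positive
Lyapunov exponents of the volume. Let $\lambda_*\le\lambda_-$ be the uniform
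expansion rate, that is, the limit of $t^{-1}\ln\min|dF^t\xi|$, the minimum
being over all unit unstable vectors $\xi$.

Scar functions are built in the usual way \cite{ES,Re}. At each point $x$ take
{\it adapted} symplectic coordinates, with $q$ orthonormal on the stable space
and $p$ dual to it on the unstable one. Let $\varphi_x$ be the coherent state
at $x$ with profile $g(\xi)=\pi^{-d/4}e^{-\xi^2/2}$ in these coordinates. Let
$\varphi_x^t$ be the state $\varphi_{F^tx}$, with phases fixed by
$\la\varphi_x^{t+1}|U\varphi_x^t\ra>0$. If $x$ has primitive period $T$, there
are $T$ Bohr-Sommerfeld phases $\vartheta$ for which
$e^{-i\vartheta t}\varphi_x^t$ is $T$-periodic. Each of them defines
\begin{equation}
\Psi_\vartheta=\sum_{t=0}^{T-1}e^{-i\vartheta t}\varphi_x^t,\qquad
\widetilde\Phi_\vartheta=\sum_{|s|<\tau}w_s\,e^{-i\vartheta s}U^s\Psi_\vartheta,
\label{scar}
\end{equation}
where $w_s\propto\cos(\pi s/2\tau)$ and $\sum w_s=1$. The scar function is
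$\Phi=\widetilde\Phi/\|\widetilde\Phi\|$. We discard it if
$\|\widetilde\Phi\|<1/D$. We admit all periods $T\le KL$ and all integer
lifetimes $\tau\le C_0L$. The constant $C_0>0$ is arbitrary, so the Ehrenfest
time may be included.

These functions are not orthogonal, and a plain sum of intensities may count
the same component many times. We therefore subtract each scar before measuring
the next one. This is matching pursuit \cite{MZ}; related reconstructions of
eigenfunctions appear in refs.~\cite{Re,Mo}. For a normalized eigenfunction
$\psi$, put $r_0=\psi$ and
\[
I_j=\max_\Phi|\la\Phi|r_j\ra|^2=|\la\Phi_j|r_j\ra|^2,\qquad
r_{j+1}=r_j-\la\Phi_j|r_j\ra\Phi_j .
\]
Given $Y\ge1$, stop at the first $J$ with $I_J\le Y/D$. The sum of scarred
intensities is
\begin{equation}
W=\sum_{j<J}I_j=1-\|r_J\|^2,\qquad\text{and}\qquad J\le D/Y.
\label{weight}
\end{equation}
For an orthonormal family and $Y=2\ln D$, this is the sum studied in
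ref.~\cite{Ve}. We say {\it almost all} eigenfunctions for all but a fraction
$O(\hbar^c)$ of any orthonormal eigenbasis. Our results are the following.

\medskip
(i) {\it If $K>1/\lambda_*$, every eigenfunction satisfies, for all $Y\ge1$,}
\begin{equation}
1-W\le C\left(\frac{Y\ln^2L}{L^2}\right)^{1/8}.
\label{main}
\end{equation}
{\it If $K>1/\lambda_-$, the same holds for almost all eigenfunctions.}

(ii) {\it If $K<1/\lambda_+$, almost all eigenfunctions have $W=O(\hbar^c)$
for all $Y\ge1$.}

(iii) {\it For any $K$, a hyperbolic cat map with $d=1$ has a sequence of
eigenfunctions, with $\hbar\to0$, such that $W=0$ for $Y\ge CL^2$. The
projection of these eigenfunctions on the span of any $cD/L^2$ scar functions
has squared norm less than $1/2$.}
\medskip

At Vergini's threshold, Eq.~(\ref{main}) gives $W=1-O((\ln^2L/L)^{1/8})$. The
limit is still one when the threshold is raised by any factor $o(L/\ln^2L)$.
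Taking $Y=c\epsilon^8L^2/\ln^2L$ we find that {\it the eigenfunction is
reproduced, with squared error $\epsilon$, by $C\epsilon^{-8}D\ln^2L/L^2$ scar
functions}. By (iii), only the factor $\ln^2L$ is open to improvement in the
dependence on $\hbar$.

For $d=1$, which corresponds to two degrees of freedom, Pesin's formula gives
$\lambda_\pm=h_{KS}$. Then, for $Y=2\ln D$ and almost all eigenfunctions,
\begin{equation}
W\to0\quad\text{if }K<1/h_{KS},\qquad\quad W\to1\quad\text{if }K>1/h_{KS}.
\label{law}
\end{equation}
The period $T_0$ corresponds to $K=1/h_T+o(1)$. Now $h_{KS}<h_T$ as soon as two
{\bf POs} have different Lyapunov exponents \cite{Bo}. For every such map,
{\it the orbits with period below $T_0$ carry a vanishing part of almost every
eigenfunction}. They are numerous enough, but they visit too small a part of
phase space.

We begin with (iii). Let $\psi$ be uniformly distributed on the unit sphere of
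a subspace of dimension $\Delta$. A given intensity exceeds $I$ with
probability at most $e^{-(\Delta-1)I}$. The projection on a given space of
dimension at most $\Delta/4$ has squared norm at least $1/2$ with probability
at most $Ce^{-c\Delta}$. There are at most $e^{CL}$ scar functions. Hence, with
probability tending to one, all intensities are below $CL/\Delta$, and no
$c\Delta/L$ scar functions capture half of $\psi$. For a cat map there is a
sequence of $N$ for which a power of $U$ of order $O(L)$ is a scalar
\cite{FND}. Some eigenspace then has $\Delta\ge cD/L$, and (iii) follows. The
same argument with $\Delta=D$ shows that a fully random state has $W=0$ for
$Y\ge CL$, in contrast with Eq.~(\ref{main}).

For the other statements we need wave packets. Let $|x,h\ra$ be the packet on
the torus with centre $x$ and Schwartz profile $h$ on the scale $\sqrt\hbar$.
Let $g^*$ be the standard Gaussian in the fixed coordinates of the torus. For
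$z=(q,p)$ put $(\hat T_zh)(\xi)=e^{ip\cdot(\xi-q)}h(\xi-q)$. Then
$|x,\hat T_zh\ra$ equals $|x+\sqrt\hbar z,h\ra$ up to a phase independent of
$h$, and
\begin{equation}
D\int|x,h\ra\la x,h|\,dx=\|h\|^2,\qquad
\int|\hat T_zh\ra\la\hat T_zh'|\,\frac{dz}{(2\pi)^d}=\la h'|h\ra ,
\label{res}
\end{equation}
as operators on the torus and on $L^2(\mathbb R^d)$, respectively. From now on
$\beta>0$ is a small constant, depending on $F$ and $K$.

To prove (ii), let $\mathcal N$ be the $\hbar^{1/2-\beta}$-neighbourhood of the
admitted {\bf POs}. Its volume is $O(\hbar^c)$ (appendix B). The operator
$\hat O=D\int_{\mathcal N}|x,g^*\ra\la x,g^*|dx$ lies between $0$ and $1$ and
has trace $O(D\hbar^c)$. Its eigenvalues above $1/2$ therefore define a space
$\mathcal K$ of dimension $O(D\hbar^c)$. At an admitted periodic point,
$\la\varphi_x|(1-\hat O)\varphi_x\ra=O(\hbar^\infty)$, so $\varphi_x$ is within
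$O(\hbar^\infty)$ of $\mathcal K$. Every scar function is then within
$O(\hbar^\infty)$ of $\mathcal K'=\sum_{|s|\le C_0L}U^s\mathcal K$. The same
holds for $\psi-r_J$, which has at most $D$ terms with coefficients bounded by
one. Thus $W\le\|\Pi_{\mathcal K'}\psi\|^2+O(\hbar^\infty)$, with
$\Pi_{\mathcal K'}$ the projector. The mean of the first term over a basis is
$\dim\mathcal K'/D=O(L\hbar^c)$, and Markov's inequality gives (ii).

The proof of (i) uses the single lifetime $\tau=\lfloor\kappa L\rfloor$, with
$\kappa>0$ small in terms of $\beta$. It rests on the following estimate.
{\it Let $\|v\|\le1$ and $I\ge1/D$, and suppose that $|\la\Phi|v\ra|^2\le I$
for all scar functions. Then, for $\ln^2L\le n\le\tau/2$,}
\begin{equation}
|\la\psi|v\ra|\le\delta+\Sigma_0\sqrt I,\qquad
\delta=C\frac nL,\qquad \Sigma_0=C\sqrt D\,\frac{\ln L}{n}.
\label{key}
\end{equation}
Here $\psi$ is any eigenfunction if $K>1/\lambda_*$. If $K>1/\lambda_-$, it is
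almost any eigenfunction, and the exceptions do not depend on $v$.

Equation (\ref{main}) follows by the argument of DeVore and Temlyakov
\cite{DT}. We may assume that $X=Y\ln^2L/L^2$ is small, and we take
$n=\lceil LX^{1/8}\rceil$. Put $\varrho_j=\|r_j\|^2$,
$\alpha_j=\max(I_j,Y/D)^{1/2}$ and $\Sigma_j=\Sigma_0+\sum_{i<j}\alpha_i$.
Writing $r_j$ as $\psi$ minus the subtracted terms, and using Eq.~(\ref{key})
with $v=r_j$, we get $\varrho_j\le\delta+\alpha_j\Sigma_j$. If
$\varrho_J\le2\delta$ we are done. Otherwise $\alpha_j\ge\varrho_j/2\Sigma_j$
for all $j\le J$, and for $j<J$
\[
\varrho_{j+1}=\varrho_j-\alpha_j^2\le\varrho_je^{-\alpha_j/2\Sigma_j},\qquad
\Sigma_{j+1}\le\Sigma_je^{\alpha_j/\Sigma_j}.
\]
So $\varrho_j^2\Sigma_j\le\Sigma_0$, and
$\varrho_J^3\le2\alpha_J\Sigma_0\le CX^{3/8}$, as required.

We now explain why the amplitudes add up in phase along some orbit. Fix a point
$x$. Let $A_t^{-1}$ be the matrix of $dF^t$ on the stable space, in orthonormal
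frames. In adapted coordinates define
\[
|q|_t=|A_t^{-1}q|,\quad |p|_t=|A_t^{\sf T}p|,\quad
|z|_t^2=|q|_t^2+|p|_t^2,\quad
g_t(\xi)=|\det A_t|^{-1/2}g(A_t^{-1}\xi).
\]
Hyperbolicity gives, for some $\lambda>0$ and all $j\ge0$,
\begin{equation}
C^{-j}|q|_t\le|q|_{t+j}\le Ce^{-\lambda j}|q|_t ,
\label{hyp}
\end{equation}
and the same holds for $p$ with time reversed. The state $U^{-t}\varphi_x^t$ is
close to $|x,g_t\ra$. A sum along an orbit near $x$ is therefore a sum over
Gaussians with one centre and many squeezings. Appendix D proves the following
inequality for such sums.

{\it Assume Eq.~(\ref{hyp}) and $\ln^2L\le n\le L$. Let $\mathcal B$ be a
bounded convex symmetric set containing the balls $|z|_t\le e^{\sqrt L}$ for
$0\le t\le n$. Let $u$ and $u_t$, $|t|\le L$, be tempered distributions, and
put $a_t(z)=\la\hat T_zg_t|u_t\ra$. Suppose that $|a_t|\le L^5$ everywhere, that
$|\la\hat T_zg_t|u\ra|\le L^5$ everywhere for $0\le t\le n$, and that
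$|\sum_ta_t|\le M$ on $2\mathcal B$. Then}
\begin{equation}
[u]_0^2\le C\Big\{\Big(\frac{M\ln L}{n}\Big)^2
+\frac1n\sum_{t=0}^n[u_t-u]_t^2+\frac1{L^2}\Big\},
\label{ball}
\end{equation}
{\it where $[u]_t^2$ is the mean of $|\la\hat T_zg_t|u\ra|^2$ over
$\mathcal B$.}

For $u_t=u$, the maximum of the sum is at least of order $n/\ln L$ times a
typical term, whereas orthogonality gives only $\sqrt n$. Equation (\ref{ball})
is a phase space analogue of the two-dimensional small ball inequality for Haar
functions, due to Talagrand and Temlyakov. The use of nested rectangles in our
proof was suggested by the proof of Bilyk and Feldheim \cite{SB}. There are two
new difficulties: translations in $q$ and $p$ do not commute, and we need a
root mean square amplitude where that inequality has a mean modulus.

It remains to deduce Eq.~(\ref{key}). A phase factor in $U$ does not change the
family of scar functions, so we take $U\psi=\psi$. We may assume $I\le L^2/D$,
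since otherwise Eq.~(\ref{key}) is trivial.

Call $y$ {\it closable} if it is within $\hbar^{1/2+\beta}$ of an admitted
{\bf PO}. Call it {\it well closable} if this orbit can be taken with period
$\lfloor KL\rfloor$ and with its points at mutual distances at least
$\hbar^{1/4}$. For a set $\mathcal G$, let $\mathcal G_j$ be its
$j\hbar^{1/2-\beta}$-neighbourhood. For $K>1/\lambda_-$, appendix B gives a set
$\mathcal G$, with complement of volume $O(\hbar^c)$, such that all points of
$\mathcal G_4$ are well closable. For $K>1/\lambda_*$, all points of the torus
are also closable. Appendix C derives from this the rough bounds
\begin{equation}
\sqrt D\,|\la y,h|v\ra|\le CL^4\|h\|_k,\qquad
\sqrt D\,|\la U^s\varphi_y^{-s}|v\ra|\le CL^4\quad(|s|<\tau).
\label{rough}
\end{equation}
They hold for $y\in\mathcal G_2$, and for all $y$ if $K>1/\lambda_*$. Here
$\|\cdot\|_k$ is a fixed Schwartz norm.

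Take the orbit of a periodic point $y'$ which closes a point well. By
Eq.~(\ref{lin}) of appendix A, for $|j|<2\tau$ the overlap
$\la\varphi^{t'}_{y'}|U^j\varphi^t_{y'}\ra$ is $O(\hbar^c)$ unless
$t'\equiv t+j$ modulo $T$. In that case its modulus is
$\la g_0|g_{-j}\ra+O(\hbar^c)$, and $\la g_0|g_{-j}\ra\le Ce^{-\lambda|j|/2}$.
Hence
\[
\|\widetilde\Phi_\vartheta\|^2\le\frac C\tau\sum_{|j|<2\tau}
|\la\Psi_\vartheta|U^j\Psi_\vartheta\ra|\le C\frac T\tau\le C .
\]
Thus $|\la\widetilde\Phi_\vartheta|v\ra|\le C\sqrt I$, and this is also true
for discarded functions. Fourier inversion of Eq.~(\ref{scar}) gives, for any
{\bf PO},
\begin{equation}
\sum_sw_sU^s\varphi_{y'}^{t-s}
=\frac1T\sum_\vartheta e^{i\vartheta t}\widetilde\Phi_\vartheta .
\label{inv}
\end{equation}
Let $\chi(t)=3(1-|t|/3\tau)_+-2(1-|t|/2\tau)_+$, which equals one for
$|t|\le2\tau$. Since Fej\'er kernels are positive and $T\ge3\tau$, we have
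$T^{-1}\sum_\vartheta|\sum_t\chi(t)e^{i\vartheta t}|\le5$. Summing
Eq.~(\ref{inv}) against $\chi$, we obtain
\begin{equation}
\Big|\sum_t\la\varphi_{y'}^t|v_t\ra\Big|\le C\sqrt I,\qquad
v_t=\sum_s\chi(t+s)w_sU^{-s}v .
\label{sum}
\end{equation}
The vectors $v_t$ vanish for $|t|>4\tau$ and equal $v_0$ for $|t|\le\tau$. Put
$\bar v=\sum_{|s|<\tau-n}w_sU^{-s}v$. Since $w_s\le C/\tau$ and
$\sum|w_{s+1}-w_s|\le C/\tau$,
\begin{equation}
\|U^{-t}v_t-\bar v\|\le Cn/L\qquad(0\le t\le n).
\label{slow}
\end{equation}

Call $x$ {\it good} if $F^tx\in\mathcal G$ for $|t|\le5\tau$. The other points
have volume $O(\hbar^c)$. For good $x$, let $\mathcal B$ be the ball
$|z|\le\hbar^{-\beta/2}$ in the fixed coordinates, and define
\[
\la h|u_t\ra=\sqrt D\,\la x,h|U^{-t}v_t\ra,\qquad
\la h|u\ra=\sqrt D\,\la x,h|\bar v\ra .
\]
For $z\in5\mathcal B$, the orbit of $y=x+\sqrt\hbar z$ stays in $\mathcal G_1$
for $|t|\le5\tau$, and some $y'$ closes $y$ well. By Eqs.~(\ref{lin}) and
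(\ref{rough}), $a_t(z)$ equals $\sqrt D\la\varphi_{y'}^t|v_t\ra+O(\hbar^c)$ up
to a phase independent of $t$. So Eq.~(\ref{sum}) gives $M=C\sqrt{DI}$. The
same equations bound by $CL^4$ both $a_t(z)$ and, for $0\le t\le n$,
$\la\hat T_zg_t|u\ra$. The range of $s$ in $\bar v$ was shortened for this last
bound.

To make these bounds global, apply to $u$ and $u_t$ the Weyl quantization of a
smooth cutoff, equal to one on $3\mathcal B$ and supported in $4\mathcal B$.
The cutoff varies on a scale at least $\hbar^{-c}$ in each norm $|\cdot|_t$,
$|t|\le4\tau$. The amplitudes therefore change by $O(\hbar^\infty)$ on
$2\mathcal B$ and become $O(L^4)$ everywhere, so Eq.~(\ref{ball}) applies. In
the means $[\,\cdot\,]_t^2$ we may replace $g_t$ by $g^*$. By Eq.~(\ref{flux}),
applied one scale at a time, the error is $O(C^\tau\hbar^{\beta/2})$.

Now integrate Eq.~(\ref{ball}) over good $x$, and use Eqs.~(\ref{res}) and
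(\ref{slow}). Let $\varpi(y)$ be the fraction of $z\in\mathcal B$ for which
$y-\sqrt\hbar z$ is good. We get
\begin{equation}
D\int\varpi(y)\,|\la y,g^*|\bar v\ra|^2dy
\le C\Big(DI\,\frac{\ln^2L}{n^2}+\frac{n^2}{L^2}\Big).
\label{obs}
\end{equation}
Expand $\la\psi|\bar v\ra$ by Eq.~(\ref{res}), and split the integral with the
weights $\varpi$ and $1-\varpi$. The first part is at most the square root of
Eq.~(\ref{obs}). For the second, note that $\int(1-\varpi)=O(\hbar^c)$. If
$K>1/\lambda_*$, then $\sqrt D|\la y,g^*|\bar v\ra|\le C^\tau$ everywhere, by
Eq.~(\ref{rough}) and appendix A. So the second part is $O(\hbar^c)$ for every
$\psi$. If only $K>1/\lambda_-$, we use that
$D\int(1-\varpi)|\la y,g^*|\psi\ra|^2dy$ has mean $O(\hbar^c)$ over a basis. So
the second part is $O(\hbar^c)$ for almost all $\psi$. Finally, $U\psi=\psi$
gives
\[
|\la\psi|\bar v\ra|=|\la\psi|v\ra|\sum_{|s|<\tau-n}w_s\ge\tfrac12|\la\psi|v\ra| .
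\]
This proves Eq.~(\ref{key}), and with it (i).

The eigenvalue equation entered only in the last line. For $K>1/\lambda_*$, the
limit $W\to1$ therefore also holds for states of quasienergy width $o(1/L)$. It
is compatible with equidistribution, and with random waves drawn from such a
narrow window.

In conclusion, scars account for the whole of every eigenfunction of these maps
in the {\bf SL}, once periods of the right logarithmic size are admitted.
Several cases remain open. Equation (\ref{law}) does not cover the critical
value $K=1/h_{KS}$, where an intermediate weight as in ref.~\cite{Ve} is
possible. For $d>1$ we have not located the transition between $1/\lambda_+$
and $1/\lambda_-$. Statement (i) requires the family to contain a lifetime that
is a small fixed fraction of the Ehrenfest time. Flows and billiards are not
treated.

\medskip
Appendix A. We collect the estimates on wave packets; they are of the standard
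type \cite{BD,CR}. Let $\|h\|_k$ be the sum of the $L^2$ norms of
$\xi^a\partial^bh$ for $|a|+|b|\le k$, and fix $k>d/\beta+2d$. The overlap
$\la x,h|x,h'\ra$ is the sum over $l\in\mathbb Z^{2d}$ of
$\la h|\hat T_{l/\sqrt\hbar}h'\ra$ times phases, with phase one for $l=0$.
Moreover,
\[
U|x,h\ra=|Fx,U_xh\ra,\qquad\|U_xh\|_k\le C_k\|h\|_k,\qquad
\|(U_x-M_x)h\|_k\le C_k\sqrt\hbar\,\|h\|_{k+3},
\]
where $M_x$ is a phase times the metaplectic operator of $dF(x)$. Indeed, for a
linear factor $U_x=M_x$. For a kick, $U_x$ is a phase times multiplication by
$\exp\{-i[V(q+\sqrt\hbar\xi)-V(q)-\sqrt\hbar\,\xi\cdot\nabla V(q)]/\hbar\}$, and
the bounds follow from Taylor's formula. The same holds for $U^{-1}$. Over
$O(\tau)$ steps the norms grow by at most $C^\tau$, and the error of
linearization is $C^\tau\sqrt\hbar\|h\|_{k+3}$. We choose $\kappa$ so small
that the factors $C^\tau$ are absorbed by the powers of $\hbar$ that they
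multiply.

For a vector, $O(\hbar^c)$ will mean a packet with $\|h\|_k=O(\hbar^c)$,
centred at the same point as the main term. Let $|y-x|\le\hbar^{1/3}$ and
$|y'-y|\le\hbar^{1/2+\beta}$, and let $g_t$ be defined at $x$. Then, with a
phase $\alpha$ independent of $t$,
\begin{equation}
U^t|y,g_t\ra=e^{i\alpha}\varphi_{y'}^t+O(\hbar^c)\qquad(|t|\le5\tau).
\label{lin}
\end{equation}
To see this, first let $y'=y=x$. The linearized evolution maps $g_t$ to the
adapted Gaussian at $F^tx$, up to a phase. These phases obey the rule which
defines $\varphi_x^t$, because $\la g_{t+1}|g_t\ra\ge c>0$. Next, the invariant
spaces are H\"older continuous. Replacing $x$ by $y'$ in the definition of the
$g_t$ therefore changes them by $O(\hbar^c)$, up to a common phase. Last,
moving the centre from $y'$ to $y$ costs at most
$C\hbar^\beta\|g_t\|_{k+1}=O(\hbar^c)$.

\medskip
Appendix B. We use the following properties of a smooth volume preserving
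Anosov map of the torus \cite{Bo,Yo}.

(a) If $F^Ty$ is within a small distance $\epsilon$ of $y$, then $y$ is within
$C\epsilon$ of a fixed point of $F^T$. There are at most $C^T$ such points.

(b) Correlations of Lipschitz functions decay exponentially.

(c) Given $\delta_0>0$ there is $t_0$ such that any orbit segment of length
$T-t_0$ is followed within $\delta_0$ by a fixed point of $F^T$.

(d) The points where the average of a continuous function over $j$ steps
differs from its mean by more than a fixed $\epsilon$ have volume $O(e^{-cj})$.

First, uniformly in $T\ge1$,
\begin{equation}
{\rm vol}\{y:\ {\rm dist}(F^Ty,y)\le\epsilon\}\le C\epsilon^c .
\label{ret}
\end{equation}
For $T\le c_1\ln(1/\epsilon)$, with $c_1$ small, (a) bounds the volume by
$C^T\epsilon^{2d}$. For larger $T$, use (b) and a partition of unity at a scale
$\epsilon'\ge\epsilon$. This gives the bound
$C\epsilon'^{\,2d}+C\epsilon'^{\,-2d-2}e^{-cT}$, and we take $\epsilon'$ to be
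a small power of $\epsilon$.

Next, two orbits which stay $\delta_0$-close for $|t|\le j$ are exponentially
close at $t=0$. The exponent is bounded by Birkhoff sums, over each half of the
segment, of the continuous function $l^{-1}\ln\|dF^{-l}|_{E^u}\|$ and its
stable counterpart. The error is a small multiple of $j$ if $\delta_0$ is
small. For $l$ large, these functions have means close to $-\lambda_-$ and
maxima close to $-\lambda_*$.

Apply (c), with $T=\lfloor KL\rfloor$, to the segment centred at $y$, and call
the periodic point $y'$. If $K>1/\lambda_*$ and $\beta$ is small, then
$|y-y'|\le\hbar^{1/2+2\beta}$ for all $y$. If $K>1/\lambda_-$, then by (d) the
same holds outside a set of volume $O(\hbar^c)$.

Suppose that $F^ay'$ and $F^by'$, with $a\not\equiv b$ modulo $T$, are within
$\hbar^{1/4}$. Their orbits remain $\delta_0$-close for $cL$ steps. On a run of
at least $cL/4$ of these steps, both follow the segment of $y$, at different
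times. At the middle of the run, two iterates of $y$ are then within $\hbar^c$.
By Eq.~(\ref{ret}), such $y$ have volume $O(\hbar^c)$.

The exceptional points found so far have volume $O(\hbar^{c_2})$, with $c_2$
independent of small $\beta$. A point which is not well closable is the centre
of a ball of radius $\hbar^{1/2+\beta}/2$ made of exceptional points. By
Vitali's covering lemma, the $5\hbar^{1/2-\beta}$-neighbourhood of all such
points has volume $O(\hbar^{c_2-4d\beta})$. We take $\mathcal G$ to be its
complement.

Finally, let $K<1/\lambda_+$. Apply (d) to $l^{-1}\ln\|dF^{\pm l}\|$, with $l$
large. Outside a set of volume $O(\hbar^c)$, the orbit of $y$ stays within
$\hbar^c$ of any orbit which starts within $\hbar^{1/2-\beta}$ of it, for
$|t|\le KL/2+1$. If that orbit has period $T\le KL$, then
$F^{-\lfloor T/2\rfloor}y$ returns within $2\hbar^c$ after $T$ steps. So
Eq.~(\ref{ret}) gives ${\rm vol}\,\mathcal N=O(\hbar^c)$.

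\medskip
Appendix C. We prove Eq.~(\ref{rough}). Put
\[
\omega(y)=\big(1+{\rm dist}(y,\mathcal G_2)/\sqrt\hbar\big)^{-d/\beta},\qquad
\mathcal A=\sup_y\omega(y)|\la y,g^*|v\ra| .
\]
If $K>1/\lambda_*$, replace $\mathcal G$ by the whole torus in this appendix.
By Eq.~(\ref{res}) and the choice of $k$,
$|\la y,h|v\ra|\le C\|h\|_k\mathcal A/\omega(y)$.

Let $h_y=\sum_sw_sg_s$, with $g_s$ defined at $y$. For $y$ closable, use
Eq.~(\ref{inv}) at $t=0$, the trivial bound $\|\widetilde\Phi\|\le2T$, and
Eq.~(\ref{lin}). They give
\[
|\la y,h_y|v\ra|\le CL\sqrt I+\hbar^c\mathcal A/\omega(y).
\]
By Eq.~(\ref{lin}), for $y\in\mathcal G_3$ the same bound holds for
$\la y,\hat T_zh_y|v\ra$ when $|z|\le\hbar^{-\beta/2}$, with $\omega$ taken at
$y+\sqrt\hbar z$. All the $g_s$ are positive, so
$\la g_s|h_y\ra\ge w_s\ge c/L^2$ for $|s|<\tau$. Equation (\ref{res}) gives
\[
\la g_s|h_y\ra\,h=(2\pi)^{-d}\int\la\hat T_zg_s|h\ra\,\hat T_zh_y\,dz .
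\]
We use this with $s=0$, $h=g^*$, and also with $h=g_s$. In both cases the
kernel has bounded $L^1$ norm, and the region $|z|>C^\tau$ contributes
$O(\hbar^\infty)$. Since $\omega\le\hbar^d$ outside $\mathcal G_3$, the first
choice gives $\mathcal A\le CL^3\sqrt I+\hbar^c\mathcal A$. Hence
$\mathcal A\le CL^3\sqrt I$. The second choice then gives
$|\la y,g_s|v\ra|\le CL^3\sqrt I$ on $\mathcal G_2$. As $DI\le L^2$, these
bounds and Eq.~(\ref{lin}) prove Eq.~(\ref{rough}).

\medskip
Appendix D. We prove Eq.~(\ref{ball}). Put $S=\sum_ta_t$ and $\rho=[u]_0$. We
may assume $\rho\ge1/L$ and $M>0$. {\it Negligible} will mean $O(L^{-3})$, and
a bar over a function will denote its mean over $\mathcal B$. The plan is to
show that, if $M$ is small, $S$ is locally close to the form
$G_1(q)+e^{iq\cdot p}G_2(p)$, and that this forces $u$ to be small.

Define the local amplitude
\[
\mu_t[u](z)^2=\int|\la\hat T_{z'}g_t|u\ra|^2\,(1+|z'-z|_t)^{-2d-2}dz' .
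\]
Its mean is at most $C[u]_t^2$, up to a negligible term. Let $h_t$ be a
Schwartz function $h$ dilated in the same way as $g_t$. Equation (\ref{res})
and the Schwarz inequality give
\begin{equation}
|\la\hat T_{z'}h_t|u\ra|\le C_h(1+|z'-z|_t)^{d+1}\mu_t[u](z).
\label{local}
\end{equation}
Write $\tilde a_t=e^{-iq\cdot p}a_t$, and likewise for sums of the $a_t$. The
$p$-derivatives of $a_t$ and the $q$-derivatives of $\tilde a_t$, along unit
vectors of $|\cdot|_t$, only multiply $g$ by a polynomial. They obey
Eq.~(\ref{local}) with $u_t$ in place of $u$, and are $O(L^5)$.

If $h,h'$ are normalized, the difference of their Wigner functions has zero
integral. It is therefore the divergence of a Schwartz field. Pairing the
translates of this field with the Wigner function of $u$, we get
\begin{equation}
|\la\hat T_zh'_t|u\ra|^2-|\la\hat T_zh_t|u\ra|^2={\rm div}\,\mathcal J,\qquad
|\mathcal J|_t\le C\mu_t[u]^2 ,
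\label{flux}
\end{equation}
uniformly for $h,h'$ in a bounded set of Schwartz functions. By
Eq.~(\ref{hyp}), this covers the change from $t$ to $t+1$. On a convex set
containing a ball of radius $R$ for $|\cdot|_t$, the mean of
Eq.~(\ref{flux}) is $O(L^{10}/R)$.

Fix a normalized Schwartz function $g^\circ$ whose Fourier transform is
supported in the unit ball, and put $b_t(z)=\la\hat T_zg_t^\circ|u\ra$. The
{\it $t$-mass} of a set is the mean of $|b_t|^2$ times its indicator. For
$0\le t\le n$ the total $t$-mass and $[u]_t^2$ both equal $\rho^2$, up to
negligible terms.

{\it Step 1. A monotone quantity.} Let $R=L^{20}$ and
$m=\lceil C_1\ln L\rceil$. The large constant $C_1$ is chosen last. Divide the
times into $\lfloor n/m\rfloor$ blocks $[jm,(j+1)m]$. Tile $q$-space and
$p$-space by cubes of side $R$ for $|\cdot|_{jm}$, called $j$-cells. As $j$
increases, the $q$-cells grow and the $p$-cells shrink. The cells which are not
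contained in a cell of the next larger size occupy a fraction
$O(e^{-\lambda m})$ of the volume. Their mass, summed over $j$, is negligible.

For a $q$-cell $Q$, consider the support function of the plane set
$\tilde S(Q,p)$,
\[
H(\zeta)=\sup_{q\in Q}{\rm Re}\,\big(\zeta^{-1}\tilde S(q,p)\big),\qquad|\zeta|=1 .
\]
Let $\sigma(Q,p)$ be the average of $H$ over the circle. Let $\St(Q,p)$, the
Steiner point of the set, be the average of $2\zeta H$. The Steiner point
follows translations and rotations of the set, and is Lipschitz for the
Hausdorff distance. For $Q\subset Q'$ the support functions are ordered, so
\begin{equation}
|\St(Q',p)-\St(Q,p)|\le2\,[\sigma(Q',p)-\sigma(Q,p)] .
\label{steiner}
\end{equation}
Put $V(Q,P)=\inf_{p\in P}\sigma(Q,p)$. It lies in $[0,M]$ for boxes
$Q\times P$ which meet $\mathcal B$. It increases when $Q$ grows or $P$
shrinks.

Let $Q,P$ be the $j$-cells and $Q',P'$ the $(j+1)$-cells of a point $z$. Put
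$V_j(z)=V(Q,P)$ and $V_j'(z)=V(Q',P)$. Where the cells are nested,
$V_j\le V_j'\le V_{j+1}$. By Eq.~(\ref{flux}), the mean of $|b_t|^2$ on a box
$Q'\times P$ changes by $O(mL^{10}/R)$ across the block. The following sum
therefore telescopes:
\[
\sum_j\Big\{\overline{(V_j'-V_j)|b_{jm}|^2}
+\overline{(V_{j+1}-V_j')|b_{(j+1)m}|^2}\Big\}\le M\big(\rho^2+O(L^{-3})\big).
\]
Put $\varepsilon=200Mm/n$. In each box $Q'\times P$ define two sets. The set
$E$ is the union of the cells $Q\subset Q'$ with
$V(Q,P)>V(Q',P)-\varepsilon$. The set $E'$ is the union of the cells
$P'\subset P$ with $V(Q',P')<V(Q',P)+\varepsilon$. On average over $j$, the
$jm$-mass of $\{q\notin E\}$ and the $(j+1)m$-mass of $\{p\notin E'\}$ add up
to at most $\rho^2/100$, plus a negligible term.

{\it Step 2. The sets $E,E'$ have no holes at most scales.} Let $R_0$ be a
large constant and $\nu$ a small one. Let $X_t$ be the set of $q\in E$ such
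that some point within distance $R_0+1/\nu$ of $q$ is at distance at least
$\nu$ from $E$, both in $|\cdot|_t$. Let $\mathcal M(q)$ count the times of the
block with $q\in X_t$. We claim that
\begin{equation}
\int_E(1+c)^{\mathcal M(q)}dq\le C\,{\rm vol}\,Q',\qquad c=c(R_0,\nu)>0 .
\label{por}
\end{equation}
This is a form of the known smallness of mean porous sets \cite{KR}.

To prove it, let $O$ be a unit ball for $|\cdot|_{t_0}$. For each $t\le t_0$,
cover $O\cap X_t$ by unit balls for $|\cdot|_t$ with $1$-separated centres in
$O\cap X_t$. Near each centre there is a ball of radius $\nu/2$ whose points
have distance from $E$ between $\nu/2$ and $R_0+2/\nu$. By Eq.~(\ref{hyp}), a
point has this property for a bounded number of $t$. These holes thus have
bounded overlap, and they lie in a bounded dilate of $O$. So the covering
balls, for all $t$ together, have volume at most $C\,{\rm vol}\,O$. Repeating
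the argument inside each of them, we find by induction
\[
\sum_{t_0\ge t_1>\dots>t_l}{\rm vol}(O\cap X_{t_1}\cap\dots\cap X_{t_l})
\le C^l\,{\rm vol}\,O .
\]
Multiply by $(2C)^{-l}$, sum over $l$, and cover $Q'$ by balls $O$ with
$t_0=(j+1)m$. This gives Eq.~(\ref{por}).

For $C_1$ large, the points with $\mathcal M>m/300$ have negligible mass.
From now on $t$ is in the middle third of a block. On average over these times,
the $jm$-mass of $\{q\in X_t\}$ is at most $\rho^2/50$.

We transfer this to the $t$-mass. In each box let
$\theta(q)=\min\{1,{\rm dist}_t(q,E\setminus X_t)/R_0\}$. For $s\le t$, its
Lipschitz constant in $|\cdot|_s$ is at most $Ce^{-\lambda(t-s)}/R_0$.
Integrate Eq.~(\ref{flux}) against $\theta$ over each box, and sum over
$jm\le s<t$. The boundary terms are negligible, and
\[
\overline{\theta|b_t|^2}\le\overline{\theta|b_{jm}|^2}+C\rho^2/R_0+O(L^{-3}).
\]
Fix $R_0$ so that $C/R_0\le1/10$. The argument for $E'$ is the same with time
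reversed.

Call $(z,t)$ {\it regular} if $E$ and $E'$ are $\nu$-dense in the balls of
radius $1/\nu$ about $q$ and $p$, in $|\cdot|_t$. Where $\theta<1$ this holds
for $E$, and likewise for $E'$. So, on average over $t$, the regular points
have $t$-mass at least $\rho^2/2$.

{\it Step 3. The sum splits.} Fix a regular pair $(z_0,t)$, with
$z_0=(q_0,p_0)\in Q'\times P$. Let $E''$ be the set of $p\in P$ with
$\sigma(Q',p)<V(Q',P)+\varepsilon$. It meets every cell of $E'$. These cells
have diameter $O(Re^{-\lambda m/3})$ in $|\cdot|_t$, so $E''$ is $2\nu$-dense
in the ball about $p_0$. For a cell $Q\subset E$ and $p\in E''$,
Eq.~(\ref{steiner}) gives $|\St(Q',p)-\St(Q,p)|\le4\varepsilon$.

Write $S=S^-+S^+$, where $S^-$ contains the times $s\le jm+m/6$. On $Q$ the
function $\tilde S^+(\cdot,p)$ varies by $O(L^5Re^{-\lambda m/6})$. For
$q\in Q$, the number $e^{iq\cdot p}\St(Q,p)$ is then $S^+(q,p)$ plus the
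Steiner point of
\[
\{e^{i(q-q')\cdot p}S^-(q',p):\ q'\in Q\},
\]
up to a negligible term. As $p$ ranges over $|p-p_0|_t\le2/\nu$, the function
$S^-$ varies by $O(L^5e^{-\lambda m/6})$ and the phase by
$O(Re^{-\lambda m/3})$. Since $|S^-|\le CL^6$, this Steiner point is a function
of $q$ alone, up to a negligible term. Hence there are functions $G_1,G_2$ such
that
\begin{equation}
|S^+(q,p)-G_1(q)-e^{iq\cdot p}G_2(p)|\le4\varepsilon+O(L^{-3})
\label{split}
\end{equation}
for $q\in E$ and $p\in E''$ with $|p-p_0|_t\le2/\nu$.

{\it Step 4. A split sum has small amplitude.} The form of Eq.~(\ref{split}) is
preserved by translations and dilations. We may thus take $z_0=0$, relabel $t$
as $0$, and take $A_0=1$. We construct a test which annihilates $G_1$ and $G_2$
but recovers $b_0(0)$. Let $r$ be a large integer, depending only on $d$ and on
the constants of Eq.~(\ref{hyp}), and let $\ell$ be another large integer.

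With hats denoting Fourier transforms,
$\la\hat T_zg_s|u\ra=\int e^{iq\cdot p'}\hat g_s(p'-p)\hat u(p')dp'$. The
function $\Gamma=\sum_{|s|\le\ell}\hat g_s$ is at least $\hat g_0>0$. By
Eq.~(\ref{hyp}), its derivatives are bounded for $|p|\ge1$, and it tends to
zero at infinity, uniformly in $\ell$.

Choose a node $p_1$ with $|p_1|=3$. As further nodes take a large dilate of a
fixed set, not containing $0$, on which interpolation by polynomials of degree
less than $r$ is uniquely solvable. Move all nodes by at most $2\nu$ into
$E''$. Interpolation gives coefficients $c_i$, with $c_1=1$, such that
$\sum_ic_i\delta_{p_i}$ annihilates those polynomials. They are bounded
independently of the dilation. We can therefore fix the dilation so that
\[
\Omega(p')=\sum_ic_i\Gamma(p'-p_i)\ge c\qquad(|p'|\le1).
\]
Define $f$ by $\int f(q)e^{iq\cdot p'}dq=\hat g^\circ(p')^*/\Omega(p')$. It is
a Schwartz function, with bounds independent of $\ell$ and of small $\nu$, and
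\begin{equation}
b_0(0)=\sum_{|s|\le\ell}\sum_ic_i\int\la\hat T_{(q,p_i)}g_s|u\ra f(q)\,dq .
\label{test}
\end{equation}

The transform of $f$ vanishes near each $p_i$. So $f$ annihilates the space
$\mathcal V$ spanned by the $e^{iq\cdot p_i}$ times polynomials of degree less
than $r$. Drop the part of $f\,dq$ with $|q|>1/\nu$, and move the rest by at
most $2\nu$ into $E$. The pairings with the natural basis of $\mathcal V$
become $O(\nu)$. Cancel them with masses $O(\nu)$, placed at points of $E$ near
a fixed interpolation set for $\mathcal V$. We obtain a complex measure $f'$ on
$E$ which annihilates $\mathcal V$ and has uniformly bounded absolute moments.

Put $\gamma_s=\sum_ic_i\int a_s(q,p_i)\,df'(q)$. By Eq.~(\ref{split}), the sum
of $\gamma_s$ over the times of $S^+$ is $O(\varepsilon+L^{-3})$. For $s<0$,
expand $a_s$ in $p$ to order $r$. For $s>0$, expand $\tilde a_s$ in $q$ to
order $r$. In both cases the Taylor polynomial is annihilated. Equations
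(\ref{hyp}) and (\ref{local}) bound the remainder:
\[
|\gamma_s|\le C_re^{-r\lambda|s|}C^{(d+1)|s|}\mu_s[u_s](0)
\le Ce^{-2|s|}\mu_s[u_s](0),
\]
which fixes $r$. For $|s|\le\ell$, Eq.~(\ref{local}) shows that $\gamma_s$
differs from the corresponding term of Eq.~(\ref{test}) by at most
$C_\ell(\nu\mu_s[u]+\mu_s[u_s-u])(0)$.

Given $\delta_1>0$, choose $\ell$ large, then $\nu$ small, and then $C_1$
large. The times beyond the block are negligible. Restoring the labels, at
every regular pair we have
\[
|b_t|\le C\varepsilon+\sum_{s\ {\rm in\ the\ block}}e^{-|s-t|}
\big(\delta_1\mu_s[u]+C_{\delta_1}\mu_s[u_s-u]\big)+O(L^{-3}).
\]
Square this, take the mean over the regular points, and average over $t$. By
step 2,
\[
\tfrac12\rho^2\le C\varepsilon^2+C\delta_1^2\rho^2
+\frac{C_{\delta_1}}n\sum_{s=0}^n[u_s-u]_s^2+O(L^{-3}).
\]
The constant in front of $\delta_1^2\rho^2$ does not depend on $\delta_1$, so
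that term is absorbed for $\delta_1$ small. Since $\varepsilon\le CM\ln L/n$,
Eq.~(\ref{ball}) follows.

\end{document}
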